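\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\Pr}[1]{\mathbb{P}(#1)}
\newcommand{\Ex}[1]{\mathbb{E}[#1]}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\textbf{Convergent Gibbs partitions: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Stufler states that a subcritical Gibbs partition with
subexponential component weights has a giant component, and that the rest
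of the structure converges in total variation to a Boltzmann law. We prove
this theorem in full generality, directly from the definitions, by means of
a coefficientwise mean value inequality for power series. No result on
subexponential distributions is quoted. The Chover--Ney--Wainger
asymptotics, on which the original proof rests, come out as a corollary.
The argument also covers components whose sizes lie in a shifted lattice.
\end{abstract}

\section{Introduction}

Many large random structures consist of one giant component and a few
fragments of bounded total size. McDiarmid~\cite{McD} proved this for graphs
from proper addable minor-closed classes, and Barbour and
Granovsky~\cite{BG} for a family of partitions given by a conditioning
relation. For Gibbs partitions in the sense of Pitman~\cite{Pit}, the size
of the giant was studied by Gourdon~\cite{Gou} under analytic assumptions.
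Stufler~\cite[Thm.~3.1]{St18} obtained a general theorem: if the inner
generating series $g$ is subexponential with radius of convergence $\rho$,
and the outer series $f$ converges beyond $g(\rho)$, then the structure left
after removing a largest component has a limit in total variation.

The proof in~\cite{St18} has two layers. The first represents the partition
by a conditioned Boltzmann sampler, and compares it with an auxiliary
structure, uniformly over a slowly growing range of fragment sizes. The
second layer, which is quoted from the literature, is the formula
\begin{equation}\label{eq:cnw}
  [z^n]f(g(z)) \sim f'(g(\rho))\,[z^n]g(z).
\end{equation}
This is where the difficulty lies, since it is \eqref{eq:cnw} that rules out
structures with several large components or very many small ones. The
formula goes back to Chover, Ney and Wainger~\cite{CNW}, who proved a more
general statement using Banach algebras. The standard elementary route may
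be found in Asmussen, Foss and Korshunov~\cite[Sec.~2]{AFK} and in the
book~\cite[Ch.~4]{FKZ}. It establishes closure properties of the
subexponential class, deduces the asymptotics of each fixed power $g^k$ by
induction, and proves separately Kesten's bound, which is uniform in $k$ and
permits summation. The later work on convergent Gibbs partitions that we
know of~\cite{St20,St24,BS} treats unlabelled and critical models, and also
takes estimates for sums of independent variables as input.

The present note replaces both layers. We cut $g$ into a polynomial $p$ and
a tail $q$. Given $t>g(\rho)$, the cut may be placed so that $gq \preceq tq$,
where $\preceq$ compares series coefficient by coefficient. Factorising
$g^k-p^k$ then gives
\begin{equation}\label{eq:intro}
  f(g(z)) \preceq f(p(z)) + f'(t)\,q(z).
\end{equation}
The series $f(p(z))$ converges beyond $\rho$, so its coefficients are
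negligible, and we obtain the upper bound in~\eqref{eq:cnw}. A direct count
turns this into a lower bound for the probability of each possible
remainder. These lower bounds add up to one, and the theorem follows. Thus
we need no sampler, no auxiliary structure, no closure properties and no
asymptotics for the individual powers $g^k$.

Several ingredients have appeared before. The inequality $gq\preceq tq$ is a
lattice form of the estimate that starts the proof of Kesten's bound
in~\cite[Prop.~4]{AFK}. Separating small summands from large ones is a
standard device, see for example~\cite{DDS}. That lower bounds suffice for
convergence in total variation is the idea of Scheff\'e's lemma~\cite{Sch},
and Armend\'ariz and Loulakis~\cite{AL} argued in this way for conditioned
subexponential sums. Versions of our counting formula for the component
sizes occur in~\cite{St18,BKS}. The step that we have not seen elsewhere is
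to subtract $p^k$ \emph{before} iterating $gq\preceq tq$. This produces a
bound that is uniform in $k$ and also has the right constant, so that it
does the work of both Kesten's bound and the asymptotics for fixed $k$.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} contains the definitions. The theorem and the
inequality behind it are stated in Section~\ref{sec:conv}, and the version
for shifted lattices in Section~\ref{sec:ext}. All proofs are given in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$, and $a_n$ or $[z^n]a(z)$ for the coefficients
of a power series $a(z)$. The relation $a\preceq b$ means that $a_n\le b_n$
for every $n\ge0$. Such inequalities may be added, and may be multiplied by
any series with non-negative coefficients. For random elements $X,Y$ of a
countable set we use the total variation distance in the form
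\begin{equation}\label{eq:tv}
  \dtv(X,Y)=\sup_E|\Pr{X\in E}-\Pr{Y\in E}|
  =\sum_x\bigl(\Pr{Y=x}-\Pr{X=x}\bigr)^+ .
\end{equation}

\subsection{Weighted species, composite and derived structures}

We use the language of Joyal~\cite{Joy}. A \emph{weighted species}
$\cF^\omega$ attaches to every finite set $U$ a finite set $\cF[U]$ of
structures. Each $F\in\cF[U]$ has \emph{size} $|F|=|U|$ and a \emph{weight}
$\omega(F)\ge0$. Bijections $U\to V$ relabel the structures functorially and
preserve their weights. We put $\cF[n]=\cF[\{1,\ldots,n\}]$ and
\[
  \mathscr{U}(\cF)=\bigsqcup_{n\ge0}\cF[n],\qquad
  \cF^\omega(z)=\sum_{F\in\mathscr{U}(\cF)}\omega(F)\frac{z^{|F|}}{|F|!}.
\]
If $0<\cF^\omega(y)<\infty$, the \emph{Boltzmann law} with parameter $y>0$
gives $F\in\mathscr{U}(\cF)$ the probability
$\omega(F)y^{|F|}/(|F|!\,\cF^\omega(y))$.

Let $\cG^\nu$ be a second weighted species, with $\cG[\emptyset]=\emptyset$.
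A \emph{composite structure} in $(\cF\circ\cG)[U]$ consists of a partition
$\pi$ of $U$ into non-empty \emph{components}, a structure $F\in\cF[\pi]$,
and a structure $G_Q\in\cG[Q]$ for each $Q\in\pi$. Its weight is
$\omega(F)\prod_{Q\in\pi}\nu(G_Q)$. The \emph{derived species} is given by
$\cF'[U]=\cF[U\sqcup\{*\}]$, with the same weights; the extra label $*$ does
not count towards the size. The generating series of $\cF\circ\cG$ is
$\cF^\omega(\cG^\nu(z))$, and that of $\cF'$ is the derivative of
$\cF^\omega(z)$.

\subsection{Subexponential sequences}

\begin{definition}\label{def:S}
For an integer $d\ge1$, the class $\mathscr{S}_d$ consists of the power
series $g(z)$ with non-negative coefficients and radius of convergence
$0<\rho<\infty$ such that $g_n=0$ for $n\notin d\ndZ$, $g_n>0$ for all large
$n\in d\ndZ$, and
\[
  \frac{g_n}{g_{n+d}}\to\rho^d,\qquad
  \frac{[z^n]g(z)^2}{g_n}\to 2g(\rho)<\infty
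\]
as $n\to\infty$ in $d\ndZ$.
\end{definition}

The first limit has two immediate consequences. Along $d\ndZ$,
\begin{equation}\label{eq:ratio}
  \frac{g_{n-j}}{g_n}\to\rho^j\quad\text{for fixed }j\in d\ndZ,
  \qquad\text{and}\qquad
  s^{-n}=o(g_n)\quad\text{for fixed }s>\rho.
\end{equation}
For the latter, note that successive quotients of $s^ng_n$ tend to
$(s/\rho)^d>1$.

\section{Convergent Gibbs partitions}\label{sec:conv}

Fix weighted species $\cF^\omega$ and $\cG^\nu$ with
$\cG[\emptyset]=\emptyset$, and abbreviate
\[
  f(z)=\cF^\omega(z),\qquad g(z)=\cG^\nu(z),\qquad u_n=[z^n]f(g(z)).
\]
As in~\cite{St18}, the series $f$ is assumed to be non-constant. For $n\ge1$
with $u_n>0$, let $\mS_n$ be a random element of $(\cF\circ\cG)[n]$, chosen
proportionally to its weight. Its components form a \emph{Gibbs partition}
of $[n]$.

The \emph{remainder} $\mR_n\in\mathscr{U}(\cF'\circ\cG)$ is defined as
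follows. Choose $Q$ uniformly among the largest components of $\mS_n$.
Discard its $\cG$-structure, and rename the label $Q$ of the $\cF$-structure
to $*$. Finally, relabel by the increasing bijection from $[n]\setminus Q$
to $[n-|Q|]$. We write $\mu$ for the weighting of $\cF'\circ\cG$, whose
generating series is $f'(g(z))$.

\begin{theorem}[{Stufler~\cite[Thm.~3.1]{St18}}]\label{te:main}
Let $g\in\mathscr{S}_d$ have radius of convergence $\rho$, and let the
radius of convergence of $f$ exceed $g(\rho)$. Let $\mR$ have the Boltzmann
law
\[
  \Pr{\mR=R}=\frac{\mu(R)\,\rho^{|R|}}{|R|!\,f'(g(\rho))},
  \qquad R\in\mathscr{U}(\cF'\circ\cG).
\]
Then $u_n>0$ for all large $n\in d\ndZ$, and $\dtv(\mR_n,\mR)\to0$ as
$n\to\infty$ in $d\ndZ$.
\end{theorem}

The only tool in our proof is the following inequality.

\begin{lemma}\label{le:key}
Let $g$ be any series in $\mathscr{S}_d$, with radius of convergence $\rho$,
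and let $t>g(\rho)$. For every sufficiently large $M$, the series
$p(z)=\sum_{n<M}g_nz^n$ and $q(z)=\sum_{n\ge M}g_nz^n$ satisfy
\begin{equation}\label{eq:key}
  g^k\preceq p^k+k\,t^{k-1}q\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

To read this probabilistically, let $X_1,X_2,\ldots$ be independent with
$\Pr{X_i=n}=g_n\rho^n/g(\rho)$. The lemma says that for each $\epsilon>0$
there is a level $M$ such that, for all $n$ and $k\ge1$ at once,
\[
  \Pr{X_1+\cdots+X_k=n,\ \max_{i\le k}X_i\ge M}
  \le k(1+\epsilon)^{k-1}\Pr{X_1=n}.
\]

From Theorem~\ref{te:main} we recover formula~\eqref{eq:cnw}, and with it
the limit for the number of components given in~\cite[Prop.~3.2]{St18}.

\begin{proposition}\label{pro:moments}
Under the assumptions of Theorem~\ref{te:main}, we have
$u_n\sim f'(g(\rho))\,g_n$ along $d\ndZ$. Moreover, the number of components
$c(\mS_n)$ tends to $1+c(\mR)$ in total variation, and all its moments
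converge to those of the limit.
\end{proposition}

\section{Extensions}\label{sec:ext}

For the application to random graphs, the component sizes must be allowed to
lie in a shifted lattice $m+d\ndZ$. The limit then depends on the residue of
$n$. Lemma~\ref{le:key} handles this case too.

\begin{theorem}[{Stufler~\cite[Thm.~3.4]{St18}}]\label{te:shift}
Let $g(z)=z^mh(z)$, where $0\le m<d$ and $h\in\mathscr{S}_d$ has radius of
convergence $\rho$, and let the radius of convergence of $f$ exceed
$g(\rho)$. Put $D=d/\gcd(m,d)$. Fix $0\le a<D$ such that the restriction
$\cF_a^\omega$ of $\cF^\omega$ to sizes in $a+D\ndZ$ has a non-constant
generating series. Then, as $n\to\infty$ in $am+d\ndZ$, the remainder
$\mR_n$ converges in total variation to the Boltzmann law of
$(\cF_a)'\circ\cG$ with parameter $\rho$.
\end{theorem}

It is shown in~\cite[Thm.~4.1]{St18} that the connected graphs of a
non-trivial small block-stable class have a generating series of this kind.
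That verification is a separate matter, which we do not revisit.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs from Section~\ref{sec:conv}}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Throughout, $n$ runs over multiples of $d$. Since $0<f'(g(\rho))<\infty$,
there are structures $R\in\mathscr{U}(\cF'\circ\cG)$ with $\mu(R)>0$. Fix
one. Its size $r$ is a multiple of $d$, because the size of each of its
components is.

For $n>2r$, a component of size $n-r$ is necessarily the unique largest one.
A structure on $[n]$ with remainder $R$ therefore amounts to a set
$Q\subset[n]$ of size $n-r$ together with some $G\in\cG[Q]$: place $R$ on
$[n]\setminus Q$ by the increasing bijection, and put $(Q,G)$ in the place
of~$*$. The weight of this structure is $\mu(R)\nu(G)$. The sum of these
weights is $\binom{n}{r}\mu(R)(n-r)!\,g_{n-r}$, whereas all structures on
$[n]$ together have weight $n!\,u_n$. Hence $u_n>0$ for large $n$, and
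\begin{equation}\label{eq:exact}
  \Pr{\mR_n=R}=\frac{\mu(R)}{r!}\,\frac{g_{n-r}}{u_n}.
\end{equation}

Next we bound $u_n$. Take $t$ strictly between $g(\rho)$ and the radius of
convergence of $f$, and split $g=p+q$ as in Lemma~\ref{le:key}. As $p$ is a
polynomial with $p(\rho)<t$, there is an $s>\rho$ with $p(s)\le t$. All
coefficients being non-negative, $s^n[z^n]f(p(z))\le f(p(s))\le f(t)$.
Multiplying \eqref{eq:key} by $f_k$ and summing over $k$ therefore gives
\[
  u_n\le[z^n]f(p(z))+f'(t)\,g_n\le f(t)\,s^{-n}+f'(t)\,g_n.
\]
By \eqref{eq:ratio} we get $\limsup u_n/g_n\le f'(t)$, and letting
$t\downarrow g(\rho)$ yields
\begin{equation}\label{eq:upper}
  \limsup_{n\to\infty}\frac{u_n}{g_n}\le f'(g(\rho)).
\end{equation}

Since $g_{n-r}/g_n\to\rho^r$, it follows from \eqref{eq:exact} and
\eqref{eq:upper} that
\begin{equation}\label{eq:lower}
  \liminf_{n\to\infty}\Pr{\mR_n=R}\ge\Pr{\mR=R}.
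\end{equation}
This holds trivially when $\mu(R)=0$ as well. So in the expression
\[
  \dtv(\mR_n,\mR)=\sum_R\bigl(\Pr{\mR=R}-\Pr{\mR_n=R}\bigr)^+
\]
from \eqref{eq:tv}, every summand tends to zero and is at most
$\Pr{\mR=R}$. By dominated convergence the sum tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:key}]
Since $t>g(\rho)$, we may fix $L$ with $2g(\rho)-\sum_{j<L}g_j\rho^j<t$.
By Definition~\ref{def:S} and \eqref{eq:ratio}, as $n\to\infty$ in $d\ndZ$,
\[
  \frac1{g_n}\sum_{j=L}^ng_jg_{n-j}
  =\frac{[z^n]g(z)^2}{g_n}-\sum_{j<L}g_j\frac{g_{n-j}}{g_n}
  \longrightarrow 2g(\rho)-\sum_{j<L}g_j\rho^j<t.
\]
Hence, if $M\ge L$ is large enough, then for all $n\ge M$ in $d\ndZ$
\[
  [z^n](gq)=\sum_{j=M}^ng_jg_{n-j}\le\sum_{j=L}^ng_jg_{n-j}\le t\,g_n=t\,q_n.
\]
For $n<M$, and for $n\notin d\ndZ$, the coefficient $[z^n](gq)$ vanishes.
Thus $gq\preceq tq$, and by iteration $g^{k-1}q\preceq t^{k-1}q$ for all
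$k\ge1$. Using $g-p=q$ and $0\preceq p\preceq g$, we conclude that
\[
  g^k-p^k=q\sum_{i=0}^{k-1}p^i g^{k-1-i}
  \preceq k\,g^{k-1}q\preceq k\,t^{k-1}q.
\]
For $k=0$, both sides of \eqref{eq:key} equal $1$.
\end{proof}

The proof of Theorem~\ref{te:main} is now complete. The rest of this section
concerns the two supplementary statements.

\begin{proof}[Proof of Proposition~\ref{pro:moments}]
Fix $R$ with $\mu(R)>0$. By Theorem~\ref{te:main}, the probability
\eqref{eq:exact} tends to $\Pr{\mR=R}>0$. In view of \eqref{eq:ratio}, this
says that $u_n\sim f'(g(\rho))g_n$.

Convergence of $c(\mS_n)=1+c(\mR_n)$ in total variation is inherited from
$\mR_n$. The limit takes the value $k\ge1$ with probability
$kf_k\,g(\rho)^{k-1}/f'(g(\rho))$. For an integer $j\ge1$, replace the
weights $\omega(F)$ by $|F|^j\omega(F)$. The new outer series
$\hat f(z)=\sum_kk^jf_kz^k$ is non-constant and has the same radius of
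convergence as $f$. The first assertion, applied to $\hat f$ and to $f$,
gives
\[
  \Ex{c(\mS_n)^j}=\frac{[z^n]\hat f(g(z))}{[z^n]f(g(z))}
  \to\frac{\hat f'(g(\rho))}{f'(g(\rho))}=\Ex{(1+c(\mR))^j}.\qedhere
\]
\end{proof}

\subsection{Proofs from Section~\ref{sec:ext}}

\begin{proof}[Proof of Theorem~\ref{te:shift}]
Let $n$ run over $am+d\ndZ$. A composite structure of positive weight with
$k$ components has size congruent to $km$ modulo $d$, and
$km\equiv am\pmod d$ is equivalent to $k\equiv a\pmod D$. Replacing $\cF$ by
$\cF_a$ therefore does not change the law of $\mS_n$. We do so, and keep the
letter $f$ for the outer series.

Take $t>h(\rho)$ and $s>\rho$ such that $s^mt$ is smaller than the radius of
convergence of $f$. Split $h=p+q$ as in Lemma~\ref{le:key}, with $M$ so
large that also $h_j\le s^dh_{j+d}$ for all $j\ge M$. Then
$z^dq\preceq s^dq$. Whenever $f_k>0$, the number $(k-a)m$ is a non-negative
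multiple of $d$, so
\[
  g^k\preceq(z^mp)^k+k\,t^{k-1}z^{km}q
  \preceq(z^mp)^k+k\,t^{k-1}s^{(k-a)m}z^{am}q.
\]
Multiplying by $f_k$ and summing, we obtain
\[
  u_n\le[z^n]f(z^mp(z))+s^{(1-a)m}f'(s^mt)\,h_{n-am}.
\]
The polynomial $z^mp(z)$ is at most $g(\rho)$ at $z=\rho$. So
$f(z^mp(z))$ converges at some point beyond $\rho$, and the first term is
$o(h_{n-am})$ by \eqref{eq:ratio}. Letting $t\downarrow h(\rho)$ and
$s\downarrow\rho$ gives
\[
  \limsup_{n\to\infty}\frac{u_n}{h_{n-am}}\le\rho^{(1-a)m}f'(g(\rho)).
\]

A structure $R\in\mathscr{U}((\cF_a)'\circ\cG)$ of positive weight has size
$r\equiv(a-1)m\pmod d$, and therefore
$g_{n-r}=h_{n-r-m}\sim\rho^{r+(1-a)m}h_{n-am}$. The count leading to
\eqref{eq:exact} applies unchanged. It shows that $u_n>0$ for large $n$, and
that
\[
  \liminf_{n\to\infty}\Pr{\mR_n=R}\ge\frac{\mu(R)\,\rho^r}{r!\,f'(g(\rho))}.
\]
The right-hand side is the asserted Boltzmann probability. As after
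\eqref{eq:lower}, dominated convergence in \eqref{eq:tv} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
{\sc I.~Armend\'ariz and M.~Loulakis}, {\em Conditional distribution of
heavy tailed random variables on large deviations of their sum}, Stochastic
Process. Appl., 121 (2011), pp.~1138--1147.

\bibitem{AFK}
{\sc S.~Asmussen, S.~Foss, and D.~Korshunov}, {\em Asymptotics for sums of
random variables with local subexponential behaviour}, J. Theoret. Probab.,
16 (2003), pp.~489--518. Numbering as in arXiv:1303.4709.

\bibitem{BS}
{\sc F.~Baeriswyl and B.~Stufler}, {\em The critical Cauchy boundary for
Gibbs partitions}, arXiv:2611.05285 (2026).

\bibitem{BG}
{\sc A.~D. Barbour and B.~L. Granovsky}, {\em Random combinatorial
structures: the convergent case}, J. Combin. Theory Ser. A, 109 (2005),
pp.~203--220.

\bibitem{BKS}
{\sc N.~Bosio, M.~Kuba, and B.~Stufler}, {\em Gibbs partitions and lattice
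paths}, arXiv:2411.03930 (2024).

\bibitem{CNW}
{\sc J.~Chover, P.~Ney, and S.~Wainger}, {\em Functions of probability
measures}, J. Analyse Math., 26 (1973), pp.~255--302.

\bibitem{DDS}
{\sc D.~Denisov, A.~B. Dieker, and V.~Shneer}, {\em Large deviations for
random walks under subexponentiality: the big-jump domain}, Ann. Probab., 36
(2008), pp.~1946--1991.

\bibitem{FKZ}
{\sc S.~Foss, D.~Korshunov, and S.~Zachary}, {\em An introduction to
heavy-tailed and subexponential distributions}, Springer, New York,
second~ed., 2013.

\bibitem{Gou}
{\sc X.~Gourdon}, {\em Largest component in random combinatorial
structures}, Discrete Math., 180 (1998), pp.~185--209.

\bibitem{Joy}
{\sc A.~Joyal}, {\em Une th\'eorie combinatoire des s\'eries formelles},
Adv. in Math., 42 (1981), pp.~1--82.

\bibitem{McD}
{\sc C.~McDiarmid}, {\em Random graphs from a minor-closed class}, Combin.
Probab. Comput., 18 (2009), pp.~583--599.

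\bibitem{Pit}
{\sc J.~Pitman}, {\em Combinatorial stochastic processes}, vol.~1875 of
Lecture Notes in Mathematics, Springer, Berlin, 2006.

\bibitem{Sch}
{\sc H.~Scheff\'e}, {\em A useful convergence theorem for probability
distributions}, Ann. Math. Statist., 18 (1947), pp.~434--438.

\bibitem{St18}
{\sc B.~Stufler}, {\em Gibbs partitions: the convergent case}, Random
Structures Algorithms, 53 (2018), pp.~537--558. Numbering as in
arXiv:1609.08859.

\bibitem{St20}
{\sc B.~Stufler}, {\em Unlabelled Gibbs partitions}, arXiv:1610.01401
(2016).

\bibitem{St24}
{\sc B.~Stufler}, {\em Gibbs partitions: a comprehensive phase diagram},
Ann. Inst. Henri Poincar\'e Probab. Stat., 60 (2024), pp.~1729--1766.

\end{thebibliography}

\end{document}
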